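\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Ex}{\mathrm{Ex}}
\newcommand{\ind}[1]{\mathbb{I}_{\{#1\}}}
\newcommand{\avg}{\frac1T\sum_{k<T}}

\title{Unmodified $Q$-learning in Zero-sum Stochastic Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that Watkins' $Q$-learning with Boltzmann exploration solves two-player zero-sum stochastic games without any modification. Each player keeps one table over her own actions, updates only the entry she played, and does not observe her opponent. There is no importance weighting and no second timescale. In irreducible games, a single learner secures the value against every opponent. When both players learn, their payoffs and value estimates converge on average to the value, and weighted empirical frequencies of their actions converge to the set of stationary equilibria. The errors are proportional to the temperature and vanish under slow cooling. With optimistic initialization, the guarantees on payoffs and value estimates hold along the play in every game, at rate $\tilde O(T^{-1/3})$. We also prove a converse. Under any other smooth symmetric exploration rule on three or more actions, an opponent can hold the learner below the value by a margin that does not shrink with the temperature.
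\end{abstract}

\noindent\textbf{Key words.} stochastic games, independent $Q$-learning, Boltzmann exploration, calibration.

\noindent\textbf{AMS subject classifications.} 91A15, 91A26, 68T05

\section{Introduction}
Equilibrium is a credible prediction when it can be reached by players who follow simple rules and know little about each other. In a dynamic environment, the best known such rule is $Q$-learning \cite{Watkins}. Running it separately for each player is called \emph{independent $Q$-learning} \cite{Tan,Claus}. This is a standard baseline in multi-agent reinforcement learning and a standard model of algorithmic behavior in economics \cite{Calvano}.

The convergence proof of $Q$-learning needs a stationary environment, which a learning opponent destroys. The theory of learning in stochastic games \cite{Shapley} has therefore advanced by changing the rule. For zero-sum games, Sayin, Parise, and Ozdaglar \cite{SPO} let the players observe each other and slowed down the update of continuation payoffs. Later work removed the observation of the opponent, but added importance weights, inertia, or regularization. To our knowledge, whether the original rule works has remained open, even for general zero-sum matrix games at low temperature.

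\subsection{Contributions}
We show that the original rule works if exploration is of Boltzmann type, and that this condition is needed for the rule to be safe.
\begin{itemize}
\item[$i)$] \emph{Safety.} In an irreducible game, a $Q$-learner earns the value against every opponent, including one who knows her table (Theorem~\ref{thm:safe}).
\item[$ii)$] \emph{Convergence.} Two $Q$-learners learn the value, and weighted empirical frequencies of their actions converge to equilibrium (Theorem~\ref{thm:main}). Their step sizes and temperatures need not be related. With comparable step sizes indexed by time or by state visits, the value estimates converge without averaging. If instead one player is slower, the strategy she actually plays becomes optimal (Theorem~\ref{thm:point}).
\item[$iii)$] \emph{Finite-time bounds in every game.} With constant parameters and an optimistic initial table, payoffs and value estimates obey polynomial bounds under no assumption on the transitions (Theorem~\ref{thm:finite}).
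\item[$iv)$] \emph{A converse.} Among smooth symmetric exploration rules on at least three actions, Boltzmann's is the only safe one (Theorem~\ref{thm:converse}). Mixing it with a fixed amount of uniform exploration already destroys the guarantee.
\end{itemize}
In $i)$ and $ii)$, the errors are controlled by the temperature and are zero under slow cooling.

The results have two limits. When the players learn at comparable speeds, we do not prove that their current mixed actions converge. As in fictitious play, the convergent strategies are empirical frequencies. Also, algorithms designed for games achieve better rates than ours. Our subject is the algorithm that was not designed for games.

\subsubsection{Challenges}
The first difficulty is selection bias. An entry of the table averages the payoff of an action over the stages at which that action was played, and an opponent can make these stages unrepresentative. Importance weights would remove the bias, but Watkins' rule has none. We observe that its temporal-difference errors average to zero even after multiplication by a smooth function of the entry $q$ being updated. We choose the function $e^{-q/\tau}$, where $\tau$ is the temperature. Its product with the Boltzmann probability $e^{q/\tau}/Z$ is $1/Z$, which is the same for every action. Thus the algorithm corrects its own bias, at the price of reweighting time by $1/Z$.

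The second difficulty is that these weights depend on the play, and differ across states and players. The usual contraction in the maximum norm is not available. We replace it with an inequality that bounds an exponential moment of the learner's underestimation by a lower exponential moment of the same quantity. This gives a lower bound on the value estimates. The upper bound follows because a learner earns about what she predicts, and the two players' earnings sum to zero.

For the converse, we identify the cancellation above with an integrability condition, which turns out to be Luce's independence of irrelevant alternatives \cite{Luce}. When it fails, an opponent can steer the differences between the entries around a closed loop and return the whole table lower than it started.

\subsection{Related Works}
Our starting point is the two-timescale fictitious play of \cite{SPO}; see also \cite{LPX,Baudin}. Its players observe joint actions and maintain beliefs on the opponent's strategy and on a joint-action $Q$-function. We borrow from \cite{SPO} the idea of controlling the sum of the two players' estimates. That paper asks for non-asymptotic guarantees and for results without a condition on state visits. Theorem~\ref{thm:finite} provides both, for a rule that uses less information.

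The closest convergence results concern a modified form of $Q$-learning. Leslie and Collins \cite{LC} divide the step size by the probability of the action played, and prove convergence in zero-sum matrix games. The same adjustment underlies the usual differential-equation models of $Q$-learning \cite{Kaisers,Leonardos}. Sayin, Zhang, Leslie, Ba\c{s}ar, and Ozdaglar \cite{SZLBO} extend it to stochastic games by adding a separate value estimate on a slower timescale. The adjustment makes all entries move at the same expected rate, and so removes the selection bias by design.

Less is known without it. Cominetti, Melo, and Sorin \cite{CMS} prove convergence in strategic-form games when the temperature is high enough to give a contraction. Wunder, Littman, and Babes \cite{Wunder} find nonconvergent behavior under $\epsilon$-greedy exploration. Arslantas, Yuceel, and Sayin \cite{AYS} compute strategies that exploit a Boltzmann $Q$-learner. Their experiments use a step size five times the temperature, and Section~\ref{sec:example} shows why this ratio matters.

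\subsubsection{Algorithms Designed for Games}
Minimax-Q \cite{Littman} observes the opponent and solves a matrix game at each stage. Convergent payoff-based alternatives include \cite{Chen,Cai,Donmez}, and Zhang \cite{Zhang} obtains a last-iterate rate $\tilde O(T^{-1/4})$. Daskalakis, Foster, and Golowich \cite{DFG} show that the slower of two policy-gradient learners approaches an optimal strategy. Theorem~\ref{thm:point}$(b)$ is an analogue for $Q$-learning.

$V$-learning \cite{Jin,Tian} runs an adversarial bandit algorithm in each state. It combines one-sided bounds for the two players, as we do. In episodic games it has regret $\tilde O(T^{2/3})$ relative to the value \cite{Tian}, and a more recent algorithm achieves $\tilde O(\sqrt T)$ \cite{Liu}.

Several of our ideas have precedents elsewhere. Testing forecasts against smooth functions of themselves is weak calibration \cite{Kakade}. Zimmert and Marinov \cite{Zimmert} design adversarial bandit algorithms that avoid importance weights. Optimistic initialization of $Q$-learning is studied in \cite{EvenDar}. Integrability conditions on adaptive strategies appear in \cite{Hart}, and steering by small loops is a classical device of nonholonomic control.

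\subsection{Organization}
Sections~\ref{sec:model} and~\ref{sec:dyn} describe the game and the dynamics, and Section~\ref{sec:main} states the results. Section~\ref{sec:aux} develops two averaging lemmas. The proofs occupy Sections~\ref{sec:proof}--\ref{sec:converse}. An example and some open questions follow in Sections~\ref{sec:example} and~\ref{sec:end}.

\section{Stochastic Games}\label{sec:model}
A two-player zero-sum stochastic game $\langle S,A,r,p,\gamma\rangle$ has the following components.
\begin{itemize}
\item The state set $S$ and the action sets $A^1,A^2$ are finite. We put $n^i:=|A^i|$.
\item Player $i$ has stage payoff $r^i(s,a^i,a^{-i})\in[-1,1]$, and the two payoffs sum to zero. In functions indexed by $i$, we list the action of player $i$ first.
\item The next state is drawn from $p(\cdot|s,a^1,a^2)$.
\item The discount factor is $\gamma\in(0,1)$. We put $H:=1/(1-\gamma)$.
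\end{itemize}
At stage $k=0,1,\ldots$, the state is $s_k$, and player $i$ takes action $a^i_k$ and receives $r^i_k$. Let $\F_k$ be the history up to and including $s_k$. Given $\F_k$, the two actions are drawn independently. The realized return from stage $k$ is $G^i_k:=\sum_{l\ge0}\gamma^l r^i_{k+l}$. Since $G^i_k=r^i_k+\gamma G^i_{k+1}$, we have
\begin{equation}\label{eq:return}
\Big|\sum_{k<T}G^i_k-H\sum_{k<T}r^i_k\Big|\le 2H^2 .
\end{equation}
We write $U^i(s;\pi^i,\pi^{-i})$ for the expectation of $G^i_0$ when $s_0=s$ and the strategies are $\pi^i,\pi^{-i}$.

\subsection{Auxiliary Stage-games}
By Shapley's theorem \cite{Shapley}, the game has a value $v^1_*=-v^2_*$, with $|v^i_*|\le H$. Define
\[
Q^i_*(s,a^i,a^{-i}):=r^i(s,a^i,a^{-i})+\gamma\sum_{s'}p(s'|s,a^1,a^2)\,v^i_*(s').
\]
Each player has a stationary strategy $\pi^i_*$, fixed from now on, such that
\begin{equation}\label{eq:opt}
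\sum_{a\in A^i}\pi^i_*(a|s)\,Q^i_*(s,a,b)\ge v^i_*(s)\qquad\text{for all }s\in S,\ b\in A^{-i}.
\end{equation}
The \emph{exploitability} of a stationary strategy $\pi^{-i}$ is
\[
\Ex(\pi^{-i}):=\max_s\Big(\max_{\pi^i}U^i(s;\pi^i,\pi^{-i})-v^i_*(s)\Big)\ge0 .
\]
A stationary profile is an $(\Ex(\pi^1)+\Ex(\pi^2))$-Nash equilibrium from every initial state. We will use the implication
\begin{equation}\label{eq:local}
Q^i_*(s,a,\pi^{-i}(s))\le v^i_*(s)+B\ \text{ for all }(s,a)\quad\Longrightarrow\quad \Ex(\pi^{-i})\le HB .
\end{equation}
It holds because the Bellman operator of player $i$ against $\pi^{-i}$ maps $v^i_*+HB$ below itself.

\section{Independent $Q$-learning in Stochastic Games}\label{sec:dyn}
Player $i$ keeps a table $q^i_k:S\times A^i\to[-H,H]$, initialized arbitrarily. Her value estimate is $v^i_k(s):=\max_a q^i_k(s,a)$. Given a temperature $\tau^i_k>0$, she uses the Boltzmann strategy
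\begin{equation}\label{eq:boltz}
\pi^i_k(a|s):=\frac{\exp(q^i_k(s,a)/\tau^i_k)}{Z^i_k(s)},\qquad Z^i_k(s):=\sum_{a'\in A^i}\exp(q^i_k(s,a')/\tau^i_k).
\end{equation}
After the transition, she updates one entry with a step size $\alpha^i_k\in(0,1]$:
\begin{equation}\label{eq:update}
q^i_{k+1}(s_k,a^i_k)=q^i_k(s_k,a^i_k)+\alpha^i_k\delta^i_k,\qquad
\delta^i_k:=r^i_k+\gamma v^i_k(s_{k+1})-q^i_k(s_k,a^i_k).
\end{equation}
The other entries do not change. The table stays in $[-H,H]$, so $|\delta^i_k|\le2H$. Table~\ref{tab:algo} summarizes the rule.

\begin{table}[h]
\caption{One stage of $Q$-learning for player $i$.}\label{tab:algo}
\hrule\smallskip
\begin{tabular}{ll}
1: & \textbf{Draw} $a^i_k$ from the distribution \eqref{eq:boltz} at the current state $s_k$.\\
2: & \textbf{Observe} the payoff $r^i_k$ and the next state $s_{k+1}$.\\
3: & \textbf{Update} the entry $(s_k,a^i_k)$ by \eqref{eq:update}.
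\end{tabular}
\smallskip\hrule
\end{table}

To compare with fictitious play, we identify pure actions with vertices of the simplex and define the weighted empirical frequency
\begin{equation}\label{eq:belief}
\hat\pi^{-i}_T(s):=\frac{\sum_{k<T}\ind{s_k=s}\,a^{-i}_k/Z^i_k(s)}{\sum_{k<T}\ind{s_k=s}/Z^i_k(s)}
\end{equation}
once $s$ has been visited. It plays the role of player $i$'s belief about her opponent. It can be computed from the history of play, but the dynamics never use it.

\section{Main Result}\label{sec:main}
The asymptotic results rest on two assumptions.

\begin{assumption}\label{as:visit}
There are $\ell\ge1$ and $\mu\in(0,1]$ such that, under all strategies and for all $s$ and $k$,
\[
\frac1\ell\sum_{l=1}^{\ell}\Prob\{s_{k+l}=s\mid\F_k\}\ge\mu .
\]
\end{assumption}

This holds with $\ell=|S|$ and some $\mu>0$ if every pure stationary profile induces an irreducible chain. Conditions of this kind are used in \cite{SZLBO,Cai,Zhang}. It is stronger than the requirement in \cite{SPO} that each state be visited infinitely often.

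\begin{assumption}\label{as:step}
The step size of player $i$ is $\alpha^i_k=\bar\alpha^i m^{-\rho^i}$, with $\bar\alpha^i\in(0,1]$ and $\rho^i\in(0,1)$. Here $m$ counts, up to and including stage $k$, one of the following: all stages, the visits to $s_k$, or the plays of $(s_k,a^i_k)$. Her temperatures are deterministic and nonincreasing, and $1/\tau^i_{k+1}-1/\tau^i_k=o(1/k)$.
\end{assumption}

The third counter gives the textbook step size. The temperature may be constant, or may decrease to zero as $1/\sqrt{\log(k+2)}$ does. With $\tau^i_\infty:=\lim_k\tau^i_k$, we put
\[
\Lambda^i:=H\log(2n^i/\mu),\qquad \varepsilon^i:=\tau^i_\infty\Lambda^i,\qquad\varepsilon:=\varepsilon^1+\varepsilon^2 .
\]

\begin{theorem}[Safety]\label{thm:safe}
Suppose that Assumption~\ref{as:visit} holds and player $i$ follows Table~\ref{tab:algo} under Assumption~\ref{as:step}. Against any strategy of the opponent, almost surely,
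\[
\limsup_{T\to\infty}\avg\max_s\big[v^i_*(s)-v^i_k(s)\big]_+\le\varepsilon^i,\qquad
\liminf_{T\to\infty}\avg\big(G^i_k-v^i_*(s_k)\big)\ge-2\varepsilon^i .
\]
\end{theorem}

This statement does not involve the opponent's payoffs. It therefore also applies to general-sum games with any number of players, with $v^i_*$ the max-min value of player $i$ against the coalition of the others.

\begin{theorem}[Convergence]\label{thm:main}
Suppose that Assumption~\ref{as:visit} holds and both players follow Table~\ref{tab:algo} under Assumption~\ref{as:step}. Then, almost surely, for $i=1,2$,
\begin{gather}
\limsup_{T\to\infty}\avg\max_s|v^i_k(s)-v^i_*(s)|\le\frac{3\varepsilon}{\mu},\qquad
\limsup_{T\to\infty}\Big|\avg\big(G^i_k-v^i_*(s_k)\big)\Big|\le2\varepsilon,\label{eq:mainA}\\
\limsup_{T\to\infty}\Ex(\hat\pi^i_T)\le\frac{4H\varepsilon}{\mu}.\label{eq:mainB}
\end{gather}
In particular, if both temperatures tend to zero, then $(\hat\pi^1_T,\hat\pi^2_T)$ converges almost surely to the set of stationary equilibria.
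\end{theorem}

More can be said when we know how the two step sizes compare.

\begin{theorem}\label{thm:point}
Consider the setting of Theorem~\ref{thm:main}.
\begin{itemize}
\item[$(a)$] Suppose that $\rho^1=\rho^2>1/2$, that $\tau^1_k=\tau^2_k=:\tau_k$, and that each player counts either stages or state visits. There is a constant $K$, depending only on the game and on $\bar\alpha^1,\bar\alpha^2$, such that almost surely, for all large $k$,
\[
\max_{i,s}|v^i_k(s)-v^i_*(s)|\le K\tau_k\log(2+1/\tau_k).
\]
Hence $v^i_k\to v^i_*$ almost surely if $\tau_k\to0$.
\item[$(b)$] If $\rho^1>\rho^2>1/2$, then $\limsup_{T}\avg\Ex(\pi^1_k)\le3\varepsilon/\mu$ almost surely.
\end{itemize}
\end{theorem}

The next result needs neither assumption. It covers, for example, games with absorbing states.

\begin{theorem}[Finite time]\label{thm:finite}
Consider any game. Let player $i$ follow Table~\ref{tab:algo} from $q^i_0\equiv H$, with a constant temperature $\tau$ and a constant step size $\alpha\le\min\{1,\tau/(2H)\}$. For $T\ge1$ and $\zeta\in(0,1)$, put $\iota:=\log(2n^i(|S|+T)/\zeta)$ and
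\[
E^i:=H\Big(\tau\iota+\frac{4H^2\alpha}{\tau}\Big)+6H^2\Big(\alpha+\frac{|S|n^i}{\alpha T}\Big).
\]
Against any opponent, with probability at least $1-\zeta$,
\[
v^i_k(s)\ge v^i_*(s)-E^i\ \text{ for all }s\text{ and }k\le T,\qquad \avg\big(G^i_k-v^i_*(s_k)\big)\ge-2E^i .
\]
If both players do so, each with her own parameters, then with probability at least $1-2\zeta$,
\[
\avg\sum_{i=1,2}|v^i_k(s_k)-v^i_*(s_k)|\le3(E^1+E^2).
\]
For $T\ge8|S|n^i$, the choice $\alpha=(|S|n^i/T)^{2/3}$, $\tau=H\sqrt\alpha$ gives $E^i\le(\iota+13)H^2(|S|n^i/T)^{1/3}$.
\end{theorem}

Finally, we replace \eqref{eq:boltz} by $\pi_k(\cdot|s)=\sigma(q_k(s,\cdot)/\tau)$ for a general map $\sigma$ from $\mathbb R^n$ to mixed actions. We call $\sigma$ \emph{regular} if it is continuously differentiable, has positive coordinates, commutes with permutations, is unchanged when a constant is added to all coordinates, and satisfies $\sigma_a(\xi)>\sigma_b(\xi)$ whenever $\xi_a>\xi_b$. We call it \emph{Boltzmann} if $\sigma_a(\xi)\propto e^{\beta\xi_a}$ for some $\beta>0$. Greedy choice under Gaussian noise is regular but not Boltzmann. So is any proper mixture of a Boltzmann rule with the uniform distribution.

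\begin{theorem}[Converse]\label{thm:converse}
Fix $\gamma\in(0,1)$ and $n\ge3$, and let $\sigma$ be regular and not Boltzmann. There are a one-state $n\times n$ game with value zero and constants $c,\tau_0>0$ with the following property. For every constant temperature $\tau\le\tau_0$, every $\rho\in(1/2,1)$, and every initial table, the opponent has a strategy against which a $Q$-learner with rule $\sigma$ and step size $(k+1)^{-\rho}$ earns
\[
\limsup_{T\to\infty}\avg r_k\le-c\qquad\text{almost surely.}
\]
\end{theorem}

In the same game, Theorem~\ref{thm:safe} guarantees a long-run average payoff of at least $-2\tau\log(2n)$ under \eqref{eq:boltz}.

\section{On the Averages of Asynchronous Iterations}\label{sec:aux}
Assumptions~\ref{as:visit} and~\ref{as:step} are in force in this section. We drop the player index when only one learner is involved.

We write $x_k=O^*(k^\beta)$ if $x_k=O(k^{\beta+\kappa})$ for every $\kappa>0$. A deterministic sequence $c_k$ is \emph{tame} if $c_k=O^*(1)$ and $c_{k+1}-c_k=O^*(1/k)$. Since $1/\tau_k=o(\log k)$, the sequences $\tau_k$, $1/\tau_k$, and $e^{u/\tau_k}$ are tame for every constant $u$.

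For $\beta>0$, a random sequence $e_k$ is \emph{$\beta$-small} if $\sum_{k<T}e_k=O^*(T^\beta)$ almost surely. It is \emph{negligible} if it is $\beta$-small for some $\beta<1$. We use three elementary facts.
\begin{itemize}
\item A martingale difference sequence with a deterministic $O^*(1)$ bound is $\frac12$-small, by the Azuma--Hoeffding inequality and the Borel--Cantelli lemma.
\item The product of a tame sequence and a $\beta$-small sequence is $\beta$-small, by summation by parts.
\item If $e_k$ is $\beta$-small and $\rho>\beta$, then $\sum_k(k+1)^{-\rho}e_k$ converges, again by summation by parts.
\end{itemize}
We write $X_k\preceq Y_k$ if $X_k\le Y_k+e_k$ for a negligible sequence $e_k$. This relation is transitive, and is preserved under sums and under multiplication by nonnegative tame sequences. It holds if $X_k\le Y_k$ for all large $k$. It implies $\limsup_T\avg(X_k-Y_k)\le0$ almost surely.

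Each of the three counters in Assumption~\ref{as:step} is at least the number of plays of the current pair. Therefore
\begin{equation}\label{eq:sumalpha}
\sum_{k<T}\alpha_k\le|S|\,n\sum_{m=1}^Tm^{-\rho}=O(T^{1-\rho}).
\end{equation}
Our first lemma says that each entry is a calibrated forecast of its target, whatever the opponent does.

\begin{lemma}[Calibration]\label{lem:cal}
Let $f_k\in C^2([-H,H])$ be deterministic, with $\|f_k\|_\infty+\|f_k''\|_\infty=O^*(1)$ and $\|f_{k+1}-f_k\|_\infty=O^*(1/k)$. Then, for each $(s,a)$, the sequence $\ind{(s_k,a_k)=(s,a)}f_k'(q_k(s,a))\,\delta_k$ is negligible.
\end{lemma}

\begin{proof}
Let $\eta_k$ be the reciprocal of the step size that would be used if $(s,a)$ were played at stage $k$. It is nondecreasing and $O(k^\rho)$. Put $y_k:=f_k(q_k(s,a))$. Taylor's formula gives
\[
\eta_k(y_{k+1}-y_k)=\ind{(s_k,a_k)=(s,a)}f_k'(q_k(s,a))\,\delta_k+O^*(1)\,\alpha_k+O^*(k^{\rho-1}).
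\]
Sum over $k<T$. By summation by parts, the left side is at most $2\eta_T\max_{k\le T}|y_k|=O^*(T^\rho)$ in absolute value. By \eqref{eq:sumalpha}, the error terms sum to $O^*(T^{1-\rho})+O^*(T^\rho)$.
\end{proof}

The second lemma compares the visited state with the worst state. Let $\underline\rho$ be the smallest exponent $\rho^i$ among the learners involved. A sequence of $\F_k$-measurable functions $h_k:S\to\mathbb R$ is \emph{slow} if it has a deterministic $O^*(1)$ bound and
\[
\sum_{k<T}\|h_{k+1}-h_k\|_\infty=O^*(T^{1-\underline\rho}).
\]
By \eqref{eq:sumalpha}, a function of the tables and inverse temperatures is slow if its size and its Lipschitz constant are $O^*(1)$ at stage $k$. Every function to which we apply the lemma is of this form.

\begin{lemma}[Sampling]\label{lem:samp}
Let $h_k$ be slow and let $\beta:=\max\{1/2,1-\underline\rho\}$. Then $h_k(s_{k+1})-h_k(s_k)$ is $\beta$-small. If $h_k\ge0$, then $\mu\max_sh_k(s)\le h_k(s_k)+e_k$ for a $\beta$-small sequence $e_k$.
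\end{lemma}

\begin{proof}
Fix $l\ge1$. The sequence $h_k(s_{k+l})-h_{k+l}(s_{k+l})$ is $(1-\underline\rho)$-small, and the partial sums of $h_{k+l}(s_{k+l})-h_k(s_k)$ telescope to $O^*(1)$. Hence $h_k(s_{k+l})-h_k(s_k)$ is $\beta$-small, which proves the first claim.

Along each residue class of $k$ modulo $l$, the variables $h_k(s_{k+l})-\E\{h_k(s_{k+l})|\F_k\}$ are martingale differences. Thus $h_k(s_k)$ differs from $\frac1\ell\sum_{l=1}^\ell\E\{h_k(s_{k+l})|\F_k\}$ by a $\beta$-small sequence. If $h_k\ge0$, the last expression is at least $\mu\max_sh_k(s)$ by Assumption~\ref{as:visit}.
\end{proof}

\section{Proofs of Theorems~\ref{thm:safe} and~\ref{thm:main}: Safety and Convergence}\label{sec:proof}
The argument has three steps. We $i)$ remove the selection bias at each state, $ii)$ combine the states to obtain the guarantee for one learner, and $iii)$ combine the two learners.

\subsection{Step $i)$ Removing the selection bias}
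Fix a learner, and write $a_k$ for her action and $b_k$ for the opponent's. Define
\begin{align*}
\xi_k(s,a)&:=\frac{q_k(s,a)-v_*(s)}{\tau_k},& d_k(s)&:=v_k(s)-v_*(s),\\
\omega_k(s)&:=\Big(\sum_ae^{\xi_k(s,a)}\Big)^{-1}=\frac{e^{v_*(s)/\tau_k}}{Z_k(s)},& M_k&:=\max_s\frac{[-d_k(s)]_+}{\tau_k}.
\end{align*}
Thus $\tau_kM_k$ is her largest underestimate of the value. The only place where the form of the Boltzmann rule is essential is the identity
\begin{equation}\label{eq:key}
\pi_k(a|s)\,e^{-\xi_k(s,a)}=\omega_k(s)\qquad\text{for every }a .
\end{equation}
The definitions also give
\begin{equation}\label{eq:omega}
\xi_k(s,a)\le\frac{d_k(s)}{\tau_k}\le-\log\omega_k(s)\le\frac{d_k(s)}{\tau_k}+\log n,\qquad e^{M_k}\le1+n\max_s\omega_k(s).
\end{equation}

Let $\G_k$ be generated by $\F_k$ and $b_k$. Given $\G_k$, the action $a_k$ still has law $\pi_k(\cdot|s_k)$. Put $\Gamma_k(a):=Q_*(s_k,a,b_k)-v_*(s_k)$. By \eqref{eq:opt},
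\begin{equation}\label{eq:Gamma}
\sum_a\pi_*(a|s_k)\,\Gamma_k(a)\ge0 .
\end{equation}
Since $v_k\ge v_*-\tau_kM_k$ at every state,
\begin{equation}\label{eq:bardelta}
\bar\delta_k(a):=\E\{\delta_k\mid\G_k,\,a_k=a\}\ge\Gamma_k(a)-\tau_k\big(\gamma M_k+\xi_k(s_k,a)\big).
\end{equation}
The relations \eqref{eq:key}--\eqref{eq:bardelta} use neither Assumption~\ref{as:visit} nor Assumption~\ref{as:step}.

Now fix $(s,a)$ and apply Lemma~\ref{lem:cal} to $f_k(x)=-\tau_ke^{(v_*(s)-x)/\tau_k}$. It shows that
\[
\ind{(s_k,a_k)=(s,a)}\,e^{-\xi_k(s,a)}\,\delta_k
\]
is negligible. By \eqref{eq:key}, its conditional expectation given $\G_k$ is $\ind{s_k=s}\omega_k(s)\bar\delta_k(a)$. The two differ by a martingale difference of size $O^*(1)$, so the conditional expectation is negligible too. Using \eqref{eq:bardelta} and \eqref{eq:omega}, we obtain
\begin{equation}\label{eq:master}
\ind{s_k=s}\,\omega_k(s)\,\Gamma_k(a)\preceq\tau_k\ind{s_k=s}\,\omega_k(s)\big(\gamma M_k-\log\omega_k(s)\big).
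\end{equation}
The weights in \eqref{eq:master} do not depend on $a$. To bound its right side, we use
\begin{equation}\label{eq:young}
\omega\,(x-\log\omega)\le e^x-\omega\qquad(\omega>0,\ x\in\mathbb R),
\end{equation}
which is the inequality $\log y\le y-1$ at $y=e^x/\omega$.

\subsection{Step $ii)$ Combining the states}
Multiply \eqref{eq:master} by $\pi_*(a|s)/\tau_k$ and sum over $(s,a)$. The left side is nonnegative by \eqref{eq:Gamma}, so \eqref{eq:young} yields $\omega_k(s_k)\preceq e^{\gamma M_k}$. Lemma~\ref{lem:samp} gives $\mu\max_s\omega_k(s)\preceq\omega_k(s_k)$. Together with \eqref{eq:omega}, this shows
\[
e^{M_k}\preceq1+\frac n\mu\,e^{\gamma M_k}\le e^{(1-\gamma)\Lambda}e^{\gamma M_k}\le(1-\gamma)e^\Lambda+\gamma e^{M_k},
\]
where we used $e^{(1-\gamma)\Lambda}=2n/\mu$ and convexity. Hence $e^{M_k}\preceq e^\Lambda$. Bounding the concave functions $\log y$ and $y^\gamma$ by their tangents at $y=e^\Lambda$, we get
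\begin{equation}\label{eq:M}
M_k\preceq\Lambda,\qquad e^{\gamma M_k}\preceq e^{\gamma\Lambda}.
\end{equation}
Thus $\tau_kM_k\preceq\tau_k\Lambda$, which is the first claim of Theorem~\ref{thm:safe}.

Next, write $r_k=\delta_k+q_k(s_k,a_k)-\gamma v_k(s_{k+1})$. Lemma~\ref{lem:cal} with $f_k(x)=x$ shows that $\delta_k$ is negligible. Lemma~\ref{lem:samp} shows that $v_k(s_{k+1})-v_k(s_k)$ is negligible. The mean of $q_k(s,\cdot)$ under \eqref{eq:boltz} equals $\tau_k\log Z_k(s)$ minus $\tau_k$ times the entropy of $\pi_k(\cdot|s)$, so
\begin{equation}\label{eq:entropy}
\E\{q_k(s_k,a_k)\mid\F_k\}\ge v_k(s_k)-\tau_k\log n .
\end{equation}
Since $H\log n\le\Lambda$, these three facts give
\begin{equation}\label{eq:earn}
v_k(s_k)\preceq Hr_k+\tau_k\Lambda .
\end{equation}
By \eqref{eq:M}, it follows that $v_*(s_k)\preceq Hr_k+2\tau_k\Lambda$. In view of \eqref{eq:return}, this completes the proof of Theorem~\ref{thm:safe}.

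\subsection{Step $iii)$ Combining the players}
Let both players learn, and fix a constant $\epsilon>\varepsilon$. Then $\tau^1_k\Lambda^1+\tau^2_k\Lambda^2\le\epsilon$ for large $k$. Add \eqref{eq:earn} over the players. The payoffs cancel and so do the values, so $d^1_k(s_k)+d^2_k(s_k)\preceq\epsilon$. Since $|d^i_k(s)|\le d^i_k(s)+2\tau^i_kM^i_k$, \eqref{eq:M} gives
\begin{equation}\label{eq:dsum}
|d^1_k(s_k)|+|d^2_k(s_k)|\preceq3\epsilon .
\end{equation}
Lemma~\ref{lem:samp} then yields the first bound in \eqref{eq:mainA}, on letting $\epsilon\downarrow\varepsilon$. The second follows from Theorem~\ref{thm:safe} applied to both players, because $G^1_k=-G^2_k$.

It remains to prove \eqref{eq:mainB}. Fix a player, whose index we drop, and a pair $(s,a)$. Put $I_k:=\ind{s_k=s}$ and $u:=3\epsilon/\mu$. We first bound the weights from below. Lemma~\ref{lem:samp} gives $\mu\preceq I_k$, so \eqref{eq:dsum} implies $0\preceq I_k(u-d_k(s))$. By \eqref{eq:omega} and $e^x\ge1+x$,
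\begin{equation}\label{eq:weight}
I_k\omega_k(s)\ge\frac{e^{-u/\tau_k}}{n}\,I_k\Big(1+\frac{u-d_k(s)}{\tau_k}\Big)\succeq\frac\mu n\,e^{-u/\tau_k}.
\end{equation}
Let $B:=u+\epsilon\le4\epsilon/\mu$. Using \eqref{eq:master} and \eqref{eq:young}, and then \eqref{eq:M} and \eqref{eq:weight}, we get
\[
I_k\omega_k(s)\big(\Gamma_k(a)-B\big)\preceq\tau_k\Big(e^{\gamma M_k-B/\tau_k}-I_k\omega_k(s)\Big)
\preceq\tau_ke^{-u/\tau_k}\Big(e^{\gamma\Lambda-\epsilon/\tau_k}-\frac\mu n\Big).
\]
For large $k$ we have $\epsilon/\tau_k\ge\Lambda$, so $e^{\gamma\Lambda-\epsilon/\tau_k}\le\mu/(2n)$ and the last expression is negative. Multiplying by the tame sequence $e^{-v_*(s)/\tau_k}$, we find that almost surely, for some $\beta<1$,
\[
\sum_{k<T}\frac{I_k}{Z_k(s)}\big(Q_*(s,a,b_k)-v_*(s)-B\big)\le O(T^\beta).
\]
The total weight $\sum_{k<T}I_k/Z_k(s)$ is at least $n^{-1}e^{-H/\tau_T}\sum_{k<T}I_k=T^{1-o(1)}$. Dividing by it gives
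\[
\limsup_{T\to\infty}Q^i_*\big(s,a,\hat\pi^{-i}_T(s)\big)\le v^i_*(s)+\frac{4\epsilon}{\mu}.
\]
Now \eqref{eq:local} implies \eqref{eq:mainB}, on letting $\epsilon\downarrow\varepsilon$. The last claim of Theorem~\ref{thm:main} follows from the continuity of $\Ex$ and compactness.\qed

\section{Proof of Theorem~\ref{thm:point}: Estimates and Strategies at Each Stage}\label{sec:point}

\subsection{Part $(a)$: A Lyapunov function for the two tables}
Write $\rho$ for the common exponent. Write the step size that player $i$ would use at state $s$ and stage $k$ as $(k+1)^{-\rho}/\nu^i_k(s)$. By Lemma~\ref{lem:samp}, every state has lower frequency at least $\mu$. Hence, almost surely, $\mu/2\le\nu^i_k(s)\le1/\bar\alpha^i$ for large $k$, and $\nu^i_{k+1}(s)-\nu^i_k(s)=O(1/k)$. Put $L_k:=\log(1+4H\max_in^i/\tau_k)$ and
\[
V_k:=\sum_{i,s,a}\nu^i_k(s)\Big[\pi^i_*(a|s)\,e^{-\xi^i_k(s,a)}+\log\big(1+e^{\xi^i_k(s,a)+L_k}\big)\Big]\ge0 .
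\]
If $d^i_k(s)<0$, the first terms in the bracket sum over $a$ to at least $e^{|d^i_k(s)|/\tau_k}$. Otherwise, the second term is at least $d^i_k(s)/\tau_k$ at a maximizing action. So, for large $k$,
\begin{equation}\label{eq:coercive}
|d^i_k(s)|\le2\tau_kV_k/\mu .
\end{equation}
It suffices to prove that $V_k$ is eventually at most a constant times $1+L_k$.

\emph{Step $i)$ The increment.} Abbreviate $\xi^i:=\xi^i_k(s_k,a^i_k)$. Taylor's formula gives
\begin{gather*}
V_{k+1}-V_k=(k+1)^{-\rho}\big(X^1_k+X^2_k+o(1)\big),\\
X^i_k:=\frac{\delta^i_k}{\tau_k}\Big(-\pi^i_*(a^i_k|s_k)\,e^{-\xi^i}+1-\frac1{1+e^{\xi^i+L_k}}\Big).
\end{gather*}
Indeed, the second-order terms are $O^*(k^{-2\rho})$, and the changes in $\nu^i_k$, $\tau_k$, and $L_k$ contribute $O^*(1/k)$.

We bound the three parts of $X^i_k$ up to $\frac12$-small sequences, and may thus pass to conditional expectations. Let $J^i_k(s):=-\sum_a\pi^i_*(a|s)\log\pi^i_k(a|s)\ge0$. By \eqref{eq:key},
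\[
\sum_a\pi^i_*(a|s)\,\xi^i_k(s,a)=-\log\omega^i_k(s)-J^i_k(s).
\]
By \eqref{eq:key}, \eqref{eq:Gamma}, \eqref{eq:bardelta}, and \eqref{eq:young}, the first part has conditional expectation at most
\[
e^{\gamma M^i_k}-\omega^i_k(s_k)\big(1+J^i_k(s_k)\big).
\]
The third part is at most $e^{-\xi^i}/(2n^i)$ by the choice of $L_k$. This bound has conditional expectation $\omega^i_k(s_k)/2$.

The second parts add up to $(\delta^1_k+\delta^2_k)/\tau_k$, in which the payoffs cancel. By \eqref{eq:entropy} and Lemma~\ref{lem:samp}, this is at most
\[
\sum_i\Big(\log n^i-(1-\gamma)\frac{d^i_k(s_k)}{\tau_k}\Big)\le\sum_i\Big(\log n^i+M^i_k-(1-\gamma)\frac{[d^i_k(s_k)]_+}{\tau_k}\Big)
\]
up to a $\frac12$-small sequence. Collect the negative terms in the nonnegative slow function
\[
h^i_k(s):=\omega^i_k(s)\Big(\frac12+J^i_k(s)\Big)+(1-\gamma)\frac{[d^i_k(s)]_+}{\tau_k},
\]
and let $\bar h^i_k:=\max_sh^i_k(s)$. Lemma~\ref{lem:samp} now gives a $\frac12$-small sequence $e_k$ such that
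\[
X^1_k+X^2_k\le R_k+e_k,\qquad R_k:=\sum_i\Big(e^{\gamma M^i_k}+M^i_k+\log n^i-\mu\bar h^i_k\Big).
\]

\emph{Step $ii)$ The drift is negative when $V_k$ is large.} Below, $K_0,K_1,K_2$ depend only on the game and on $\bar\alpha^1,\bar\alpha^2$. By \eqref{eq:omega}, $e^{M^i_k}\le1+2n^i\bar h^i_k$. Since $\gamma<1$, the $i$th summand of $R_k$ is at most a fixed function of $\bar h^i_k$ that is bounded above and tends to $-\infty$. Hence $R_k\le K_0$ always, and $R_k>-1$ implies $\bar h^1_k,\bar h^2_k\le K_1$.

In the latter case, $\xi^i_k(s,a)\le HK_1$ for all entries, and $e^{-HK_1}/n^i\le\omega^i_k(s)\le2K_1$. So $J^i_k(s)$ is bounded above, and $\pi^i_k(a|s)$ is bounded below on the support of $\pi^i_*(\cdot|s)$. By \eqref{eq:key}, $e^{-\xi^i_k(s,a)}$ is bounded on that support. We conclude that $R_k>-1$ implies $V_k\le\bar V_k:=K_2(1+L_k)$.

\emph{Step $iii)$ Conclusion.} For large $k$, we have shown
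\[
V_{k+1}-V_k\le(k+1)^{-\rho}\Big(e_k+(K_0+1)\ind{V_k\le\bar V_k}-\tfrac12\ind{V_k>\bar V_k}\Big).
\]
The series $\sum_k(k+1)^{-\rho}e_k$ converges because $\rho>1/2$. Since $V_k\ge0$ and $\sum_k(k+1)^{-\rho}=\infty$, we must have $V_j\le\bar V_j$ infinitely often. For large $k$, let $j\le k$ be the last such stage. Then $j\to\infty$ with $k$, and summing from $j$ to $k$ gives $V_k\le\bar V_j+o(1)\le\bar V_k+o(1)$. With \eqref{eq:coercive}, this proves part $(a)$.\qed

\subsection{Part $(b)$: The faster player learns a best response}
We use the following result.

\begin{lemma}[{\cite[Lemma 1]{Singh}}]\label{lem:singh}
Let $\Delta_{k+1}(x)=(1-\beta_k(x))\Delta_k(x)+\beta_k(x)Y_k(x)$ for $x$ in a finite set. Suppose that $\Delta_k$, $\beta_k$, and $Y_{k-1}$ are measurable with respect to increasing $\sigma$-fields $\mathcal P_k$. Suppose also that, almost surely,
\begin{itemize}
\item $\beta_k(x)\in[0,1]$, $\sum_k\beta_k(x)=\infty$, and $\sum_k\beta_k(x)^2<\infty$;
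\item $\|\E\{Y_k|\mathcal P_k\}\|_\infty\le\gamma\|\Delta_k\|_\infty+c_k$, where $\gamma<1$ and $c_k\to0$;
\item the conditional variances of $Y_k(x)$ given $\mathcal P_k$ are bounded by a constant.
\end{itemize}
Then $\Delta_k\to0$ almost surely.
\end{lemma}

Given $\F_k$, each pair $(s,a^i)$ is played in the next $\ell$ stages with probability at least $\mu e^{-2H/\tau^i_{k+\ell}}/n^i=k^{-o(1)}$. By the Borel--Cantelli lemma, almost surely the gaps between plays of any pair are $O^*(1)$. Hence every counter is at least $k^{1-o(1)}$ at stage $k$, and $\alpha^1_k=O^*(k^{-\rho^1})$. It follows that $\|\pi^1_{k+1}-\pi^1_k\|=O^*(k^{-\rho^1})$.

Let $Q_k:S\times A^2\to\mathbb R$ be the optimal $Q$-function of player $2$ against the stationary strategy $\pi^1_k$. It is a Lipschitz function of $\pi^1_k$. Let $\bar Q_k(s,b):=Q_j(s,b)$, where $j<k$ is the last stage at which $(s,b)$ was played, or $j=0$ if there is none. Then
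\[
\|\bar Q_k-Q_k\|_\infty=O^*(k^{-\rho^1})=o(\alpha^2_k).
\]
At stage $k$, the difference $\Delta_k:=q^2_k-\bar Q_k$ changes only at $x=(s_k,a^2_k)$. There it follows the recursion of Lemma~\ref{lem:singh}, with $\beta_k(x)=\alpha^2_k$ and
\[
Y_k(x)=r^2_k+\gamma v^2_k(s_{k+1})-Q_k(x)+\frac{1-\alpha^2_k}{\alpha^2_k}\big(\bar Q_k(x)-Q_k(x)\big).
\]
We set $\beta_k=Y_k=0$ at the other entries, and let $\mathcal P_k$ be generated by $\F_k$ and $a^2_k$. The Bellman equation for $Q_k$ gives $|\E\{Y_k(x)|\mathcal P_k\}|\le\gamma\|\Delta_k\|_\infty+o(1)$. The conditional variance is at most $H^2$. The step sizes of each entry are square summable because $\rho^2>1/2$. They are not summable because $\rho^2<1$ and the gaps are $O^*(1)$.

Therefore $q^2_k-Q_k\to0$ almost surely, and
\[
\Ex(\pi^1_k)=\max_s\Big(\max_bQ_k(s,b)-v^2_*(s)\Big)\le\max_s|d^2_k(s)|+o(1).
\]
Part $(b)$ follows from \eqref{eq:mainA}.\qed

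\section{Proof of Theorem~\ref{thm:finite}: Finite-time Bounds in Every Game}\label{sec:finite}
We keep the notation of Section~\ref{sec:proof} and drop the player index.

\emph{Step $i)$ The estimates stay nearly optimistic.} Put $D:=H(\tau\iota+4H^2\alpha/\tau)\le E$, and let $N$ be the first stage at which $\tau M_k>D$. Consider
\[
C_k:=\sum_{s,a}\pi_*(a|s)\,e^{-\xi_k(s,a)}.
\]
We have $C_0\le|S|$ and $C_N\ge e^{D/\tau}$. Since $|\alpha\delta_k/\tau|\le1$, we may use $e^{-x}\le1-x+x^2$ at $x=\alpha\delta_k/\tau$. Let $\theta:=\gamma D/\tau+4H^2\alpha/\tau^2$. On the event $\{k<N\}$, the relations \eqref{eq:key}--\eqref{eq:bardelta} and \eqref{eq:young} give
\begin{align*}
\E\{C_{k+1}-C_k\mid\G_k\}&\le\omega_k(s_k)\sum_a\pi_*(a|s_k)\Big(-\frac{\alpha\bar\delta_k(a)}{\tau}+\frac{4H^2\alpha^2}{\tau^2}\Big)\\
&\le\alpha\,\omega_k(s_k)\big(\theta-\log\omega_k(s_k)\big)\le\alpha e^\theta .
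\end{align*}
Thus $\E\{C_{\min(N,T)}\}\le(|S|+T)e^\theta$. Since $D/\tau-\theta=\iota$, Markov's inequality gives
\[
\Prob\{N\le T\}\le(|S|+T)e^{-\iota}\le\zeta/2 .
\]

\emph{Step $ii)$ The learner earns what she predicts.} An action whose entry is below $v_k(s_k)-\tau\iota$ has probability at most $e^{-\iota}$. With probability at least $1-Tne^{-\iota}\ge1-\zeta/2$, no such action is played before stage $T$. Moreover,
\[
\sum_{k<T}\delta_k=\frac1\alpha\sum_{s,a}\big(q_T(s,a)-q_0(s,a)\big)\ge-\frac{2H|S|n}{\alpha},\qquad
\sum_{k<T}v_k(s_{k+1})\le\sum_{k<T}v_k(s_k)+2H\alpha T+2H .
\]
Substitute these bounds into $r_k=\delta_k+q_k(s_k,a_k)-\gamma v_k(s_{k+1})$ and use \eqref{eq:return}. This gives
\begin{equation}\label{eq:finearn}
\avg\big(G_k-v_k(s_k)\big)\ge-H\Big(\tau\iota+2H\alpha+\frac{2H|S|n}{\alpha T}+\frac{4H}{T}\Big)\ge-E .
\end{equation}

\emph{Step $iii)$ Conclusion.} The first two steps prove the claims for one learner. For two learners, adding \eqref{eq:finearn} over the players gives $\avg(d^1_k(s_k)+d^2_k(s_k))\le E^1+E^2$. The claim follows because $|d^i_k(s)|\le d^i_k(s)+2E^i$ by Step $i)$. For the stated choice of parameters, $\sqrt\alpha\le1/2$, so $\alpha\le\tau/(2H)$. Also $|S|n/(\alpha T)=\sqrt\alpha$, and the bound on $E$ follows by substitution.\qed

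\section{Proof of Theorem~\ref{thm:converse}: Other Exploration Rules Are Exploitable}\label{sec:converse}

\subsection{Step $i)$ Finding a loop}
For a fully mixed vector $x\in\mathbb R^n$, define
\[
W(\xi):=\sum_a\frac{x_a}{\sigma_a(\xi)}\ge1,\qquad w_a(\xi):=\frac{x_a}{\sigma_a(\xi)W(\xi)} .
\]

\begin{lemma}\label{lem:curl}
If $\partial_bw_a=\partial_aw_b$ everywhere, for all $a,b$ and all fully mixed $x$, then $\sigma$ is Boltzmann.
\end{lemma}

\begin{proof}
The hypothesis says that $(\partial_b\log w_a)/w_b$ is symmetric in $a$ and $b$. Hence, for distinct actions $a,b,e$,
\[
\frac1{w_b}\,\partial_b\log\frac{w_a}{w_e}+\frac1{w_e}\,\partial_e\log\frac{w_b}{w_a}+\frac1{w_a}\,\partial_a\log\frac{w_e}{w_b}=0 .
\]
The three derivatives do not depend on $x$. For example, the first equals $\partial_b\log(\sigma_e/\sigma_a)$. At a fixed $\xi$, the vector $w(\xi)$ ranges over all fully mixed vectors as $x$ does. So all three derivatives vanish.

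Thus $\sigma_a/\sigma_e$ depends only on $\xi_a$ and $\xi_e$. By regularity, $\log(\sigma_a/\sigma_e)=\varphi(\xi_a-\xi_e)$ for a single continuous function $\varphi$. Comparing three actions shows that $\varphi$ is additive. Hence $\varphi(t)=\beta t$, and $\beta>0$ by regularity.
\end{proof}

Fix $x$ for which the hypothesis of Lemma~\ref{lem:curl} fails. By Green's theorem, $w$ has positive circulation around some small, suitably oriented circle. Join the circle to the origin by a segment traversed in both directions. This gives a smooth $1$-periodic curve $z:\mathbb R\to\mathbb R^n$ with $z(0)=0$. By continuity, there are $\Theta,\epsilon_0>0$ such that
\begin{equation}\label{eq:loop}
\int_0^1w(z(u)+\xi)\cdot z'(u)\,du\ge\Theta\qquad\text{whenever }\|\xi\|_\infty\le\epsilon_0 .
\end{equation}

Let $\underline x:=\min_ax_a$, and give the learner the payoff $r(a,b):=\underline x\,(\ind{a=b}/x_a-1)\in[-1,1]$. The strategy $x$ yields payoff zero against every action, whichever player uses it. So the value is zero. If $x\cdot g=0$ and $\|g\|_\infty\le\underline x$, then
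\begin{equation}\label{eq:y}
y_a:=x_a(1+g_a/\underline x)
\end{equation}
is a mixed action with $r(a,y)=g_a$ for all $a$. The opponent can therefore impose any such payoff vector $g$.

\subsection{Step $ii)$ Steering the mean dynamics}
Write $\bar q:=\max_aq_a$. Under the payoff vector $g$, the mean dynamics of the table are
\begin{equation}\label{eq:ode}
\dot q_a=\sigma_a(q/\tau)\,(g_a+\gamma\bar q-q_a),
\end{equation}
and the learner's expected payoff is $\sigma(q/\tau)\cdot g$. The opponent alternates between two phases.

In the \emph{rest phase}, the opponent plays $x$, so $g=0$ and the expected payoff is zero. Since $\sigma(q/\tau)$ is bounded below on $[-H,H]^n$, the norm $\|q\|_\infty$ decays exponentially. There is thus a duration $t_1=t_1(\tau)$ after which $\|q\|_\infty\le\epsilon_0\tau$, from any starting point.

The \emph{attack phase} has a speed $\eta\ge\tau$ and a duration $t_2\ge t_1$ that is a multiple of $\tau/\eta$. Measure $t$ from the start of the phase. With $z'$ evaluated at $\eta t/\tau$ and $\sigma,w,W$ evaluated at $q/\tau$, the opponent chooses
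\begin{equation}\label{eq:control}
g_a:=q_a-\gamma\bar q+\frac{\eta z'_a+\phi}{\sigma_a},\qquad\phi:=-\eta\,w\cdot z'-\frac{x\cdot q-\gamma\bar q}{W}.
\end{equation}
Then $x\cdot g=0$, and \eqref{eq:ode} becomes $\dot q=\eta z'+\phi\mathbf 1$. Its solution has the form
\[
q(t)=q(0)+\tau z(\eta t/\tau)+\lambda(t)\mathbf 1,\qquad\dot\lambda=\phi,\quad\lambda(0)=0 .
\]
By translation invariance, $\sigma,w,W$ are evaluated along $z(\eta t/\tau)+q(0)/\tau$. This path has period $\tau/\eta$ and lies in a compact set that does not depend on $\tau$ or $\eta$.

In the rest of this step, implied constants depend only on $\sigma,\gamma,x,z,\epsilon_0$. We have $1\le W=O(1)$ and
\begin{equation}\label{eq:lambda}
\dot\lambda=-\eta\,w\cdot z'-\frac{(1-\gamma)\lambda+O(\tau)}{W}.
\end{equation}
It follows that $\lambda$, $\phi$, and $g$ are $O(\eta)$. Fix $\eta\le1$ so small that $\|g\|_\infty\le\underline x$, which makes \eqref{eq:control} feasible.

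During one period, $\lambda$ varies by $O(\tau)$. Let $\chi$ be the mean of $1/W$ over a period, so that $1\le1/\chi=O(1)$. Integrating \eqref{eq:lambda} over $[0,t_2]$ and using \eqref{eq:loop}, we obtain
\[
\frac{1-\gamma}{t_2}\int_0^{t_2}\lambda\,dt\le-\frac{\eta\Theta}{\chi}+O\Big(\tau+\frac1{t_2}\Big)\le-\eta\Theta+O\Big(\tau+\frac1{t_2}\Big).
\]
By \eqref{eq:ode}, the expected payoff is $\sigma\cdot g=\sum_a\dot q_a+(1-\gamma)\lambda+O(\tau)$. Its mean over the attack phase is therefore also at most $-\eta\Theta+O(\tau+1/t_2)$.

Choose $\tau_0\le\eta$ small, and for $\tau\le\tau_0$ choose $t_2$ large, so that this mean is at most $-\eta\Theta/2$. Since $t_2\ge t_1$, the mean payoff over a cycle of both phases is at most $-c:=-\eta\Theta/4$, from every starting point. The constant $c$ does not depend on $\tau$.

\subsection{Step $iii)$ Returning to discrete time}
The opponent can compute $q_k$ from the initial table and past play. At stage $k$, the opponent applies the control above to $q_k$ at time $\sum_{l<k}\alpha_l$ modulo $t_1+t_2$. If \eqref{eq:y} is not a mixed action, its Euclidean projection onto the simplex is used. The resulting mean field is bounded, Lipschitz in $q$, and Lipschitz in $t$ within each phase.

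The table follows the Euler scheme for this field, with bounded martingale noise. Since $\sum_k\alpha_k^2<\infty$, the accumulated noise converges almost surely. By Gronwall's inequality, as in \cite[Chapter 2, Lemma 1]{Borkar}, the iterates in the $j$th cycle stay within $o(1)$ of the solution started from the first iterate of that cycle, as $j\to\infty$.

A cycle that starts at stage $k$ has $O(k^\rho)=o(k)$ stages, so its step sizes are equal up to a factor $1+o(1)$. The conditional expected payoffs over its stages thus average to at most $-c+o(1)$. The realized payoffs differ from them by bounded martingale differences, and the theorem follows.\qed

\section{An Illustrative Example}\label{sec:example}
Matching pennies shows that the step size must be small compared with the temperature, as the term $\alpha/\tau$ in Theorem~\ref{thm:finite} requires. There is one state. The learner receives $1$ if the two actions match and $-1$ otherwise, so the value is zero. Let $\alpha$ and $\tau$ be constant, and let the opponent always mismatch an action with the larger entry. If $\Delta_k$ is the gap between the two entries, the learner's expected payoff at stage $k$ is $-\tanh(\Delta_k/(2\tau))$.

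The temporal-difference error is $-1-(1-\gamma)v_k$ for the mismatched action and at least $1-(1-\gamma)v_k$ for the other. One of the two therefore has absolute value at least $1$. Put $\theta:=\min\{\alpha/2,\tau\}$. If $\Delta_k\le\theta$, each action has probability at least $1/(1+e)>1/4$, so $\Delta_{k+1}\ge\alpha-\theta\ge\theta$ with probability at least $1/4$. Grouping the stages in pairs, we obtain
\[
\limsup_{T\to\infty}\avg\E\{r_k\}\le-\frac18\tanh\Big(\min\Big\{\frac{\alpha}{4\tau},\frac12\Big\}\Big).
\]
The loss is at least of order $\min\{\alpha/\tau,1\}$.

The same game covers $\epsilon$-greedy exploration, which is not smooth and so lies outside Theorem~\ref{thm:converse}. If ties are broken deterministically, an opponent who mismatches the greedy action holds the learner to $-(1-\epsilon)$ at every stage, whatever the step sizes.

\section{Concluding Remarks}\label{sec:end}
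With Boltzmann exploration, unmodified $Q$-learning secures the value of an irreducible zero-sum stochastic game against any opponent, and learns it in self-play. The reason is that the exponential form of the exploration rule cancels the selection bias of the update. For three or more actions, no other regular rule gives the same protection.

Several questions remain open: $(i)$ whether the current mixed actions converge when the players learn at comparable speeds; $(ii)$ whether Theorem~\ref{thm:point}$(a)$ holds for step sizes indexed by state-action counts; $(iii)$ whether irreducibility can be dropped without optimistic initialization; and $(iv)$ whether the rules excluded by Theorem~\ref{thm:converse} also fail in self-play.

\end{document}
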